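# A short proof of homogenization for the Hele-Shaw problem in space-time periodic media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Požár's homogenization theorem for the Hele-Shaw problem with velocity $V=g(x/\varepsilon,t/\varepsilon)|\nabla u|$, including the comparison, existence and uniqueness results on which it rests. The effective velocity is obtained by blowing up at contact points, and no obstacle problem is used. The proof also shows that the effective velocity is continuous, which Požár left open.

## 1. Introduction

Let $n\ge2$ and write $z=(x,t)$. Let $g:\mathbb R^{n+1}\to[m,M]$, $m>0$, be Lipschitz and $\mathbb Z^{n+1}$-periodic. The Hele-Shaw problem with *law* $F$ is
$$\Delta u=0\ \text{ in }\{u>0\},\qquad V=F(z,\nabla u)\ \text{ on }\partial\{u>0\},$$
where $V$ is the outer normal velocity. We study $F^\varepsilon(z,q)=g(z/\varepsilon)|q|$ in $Q=\Omega\times(0,T]$, with the data of [P]:

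- $\Omega$ is a domain with nonempty compact Lipschitz boundary.
- The boundary value $\psi\in C(\partial\Omega\times[0,T])$ is positive and strictly increasing in $t$.
- The initial wet region $D_0=\Omega\cap\Omega_0$ is bounded, where $\Omega_0\supset\Omega^c$ is open with $C^{1,1}$ boundary.

Solutions are viscosity solutions in the sense of [P], recalled in §2. We write $w^*,w_*$ for semicontinuous envelopes, $\limsup^*,\liminf_*$ for half-relaxed limits, and $\partial_PQ=\overline Q\setminus Q$.

**Theorem.** *There is a continuous function $r:\mathbb R^n\to\mathbb R$, depending only on $g$ and nondecreasing along rays from the origin, with $m|q|\le r(q)\le M|q|$, such that the following holds for all data. The problems with laws $F^\varepsilon$ and $r$ have unique solutions. If $u^\varepsilon$ solves the former, then:*

*(a) $u=\limsup^*_{\varepsilon\to0}u^\varepsilon$ solves the latter, and $u_*=\liminf_{*}u^\varepsilon$ on $\overline Q$;*

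*(b) $u^\varepsilon\to u$ uniformly on every compact subset of $\overline Q$ at whose points $u$ is continuous;*

*(c) $\partial\{u^\varepsilon_*>0\}\to\partial\{u_*>0\}$ in Hausdorff distance.*

In particular $r(q)/|q|$ satisfies (A1)–(A3) of [P], and we obtain [P, Theorem 1.2].

**Previous results.** Viscosity solutions for this problem are due to Kim [K1]. For time-independent $g$, homogenization was proved by Kim [K2] and by Kim and Mellet [KM]. The space-time periodic case is due to Požár [P], and I know of no other proof of it. His proof adapts the obstacle method of [CSW, K2]. It uses obstacle problems on special cones, a flatness scale $\varepsilon^\beta$, a local comparison principle, cone flatness and a detachment lemma, and it yields a semicontinuous $r$. Continuity of $r$ is stated as open in [P] and [PP].

**What is new.**

1. We define $r$ through sub- and supersolutions on $\mathbb R^n\times(-\infty,0]$ that touch a planar wave from one side. Blow-up produces these directly. One sliding argument (Proposition 7) then replaces all the machinery just listed.
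2. We prove comparison with two radial barriers centered at the midpoint between the fronts (Proposition 6). No sup-convolution, Hopf lemma or Harnack inequality is needed.
3. The velocity $r$ is continuous. Section 7, which is not needed for the Theorem, shows that $r$ is unique. So the velocity constructed in [P] is continuous.

**Borrowed ideas.** Lemma 5 is an elementary form of the nonlinear time change in [P, Appendix B]. Tracking the distance between two fronts is a standard approach to comparison; see [CR, TZ]. Characterizing effective slopes by half-space problems appears in [FS]. Existence uses the Perron method of [I]. The only results we use without proof are standard facts on harmonic and subharmonic functions and Hahn's insertion theorem, stated in §4.

**Three points about the statement.** These are implicit in [P] or need a small correction there.

- Every component of $D_0$ must touch $\partial\Omega$. Otherwise no solution exists, by Lemma 8.
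- The initial condition includes that the support does not jump at $t=0$, as is used in the uniqueness proof of [P].
- Uniqueness means that two solutions have the same lower envelope on $\overline Q$ and the same upper envelope for $t<T$. The upper envelope at $t=T$ need not be unique, even for $g\equiv1$. If a dry spherical shell collapses exactly at time $T$, both the pressure just before and the pressure just after the collapse are admissible at that time. Conclusions (a)–(c) nevertheless hold on all of $\overline Q$.

## 2. Definitions and tools

All our laws satisfy $\frac m2|q|\le F\le M|q|$ and are uniformly continuous for bounded $q$. Let $\mathcal C=D\times(a,b]$, with $D$ open and $a\ge-\infty$. Test functions $\phi$ are $C^{2,1}$. A *backward maximum* at $(x_0,t_0)$ is a finite local maximum relative to $\{t\le t_0\}$, and similarly for minima.

A **subsolution** is an upper semicontinuous $u:\mathcal C\to\{-\infty\}\cup[0,\infty)$, with *wet set* $A=\{u\ge0\}$, such that:

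- **(E)** Every point of $A\cap\mathcal C$ is a limit of points of $A$ with strictly smaller times.
- **(S−)** If $u-\phi$ has a backward maximum at $z\in\mathcal C$ and $\Delta\phi(z)<0$, then $u(z)=0$, and at $z$ either $\nabla\phi=0$ or $\phi_t\le F(z,\nabla\phi)|\nabla\phi|$.

A **supersolution** is a lower semicontinuous $v:\mathcal C\to[0,\infty]$, with *dry set* $Z=\{v=0\}$, such that:

- **(M)** If $(x,t)\in Z\cap\mathcal C$, then $(x,s)\in Z$ for $a<s<t$.
- **(S+)** If $v-\phi$ has a backward minimum at $z\in\mathcal C$ and $\Delta\phi(z)>0$, then $v(z)=0$, and at $z$ either $\nabla\phi=0$ or $\phi_t\ge F(z,\nabla\phi)|\nabla\phi|$.

It suffices to test at strict extrema. We extend $u$ and $v$ to $\overline{\mathcal C}$ by upper and lower limits respectively. Then $A$ and $Z$ are closed, and $A_t,Z_t$ denote their time slices. Put $u_+=\max(u,0)$.

For $w\ge0$, let $w^\sharp=w^*$ on $\overline{\{w>0\}}$ and $w^\sharp=-\infty$ elsewhere. The definition of viscosity solution in [P, §2] says exactly that $w^\sharp$ is a subsolution and $w_*$ is a supersolution. A **solution with the given data** is a bounded $w\ge0$ on $\overline Q$ that is a viscosity solution in $Q$, is continuous at each point of $\partial_PQ$, equals $\psi$ on $\partial\Omega\times[0,T]$, and satisfies
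$$\{w(\cdot,0)>0\}\cap\Omega=D_0,\qquad \big(\overline{\{w>0\}}\big)_0=\overline{D_0}.$$

**Smooth examples.** Let $F=G(z)|q|$. Suppose that $\Delta\phi\ge0$, and that $\nabla\phi\ne0$ and $\phi_t\le G|\nabla\phi|^2$ on $\{\phi=0\}$. Then $(\phi_+)^\sharp$ is a subsolution. Indeed, a test function $\chi$ at a zero of $\phi$ has $\nabla\chi=\mu\nabla\phi$ and $\chi_t\le\mu\phi_t$ for some $\mu\ge1$. Symmetrically, $(q\cdot x+M|q|^2t)_+$ is a supersolution.

**Lemma 1.** *For $t\in(a,b]$, $u_+(\cdot,t)$ is subharmonic in $D$, and $v(\cdot,t)$ is superharmonic (possibly $+\infty$) where it is positive.*

*Proof.* Suppose $u_+(\cdot,t_0)-\varphi$ has a strict local maximum at $x_0$, with $\Delta\varphi(x_0)<0$. Then $u(x_0,t_0)>0$, since otherwise $\varphi$ has a local minimum at $x_0$. For large $k$, the function $u-\varphi-k(t-t_0)^2$ has backward maxima $z_k\to(x_0,t_0)$ with $u(z_k)>0$. This contradicts (S−). The symmetric argument applies to $\min(v,j)$, and we let $j\to\infty$. ∎

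We shall use the following fact twice.

**(L)** *A bounded subharmonic function $U\ge0$ on $\mathbb R^n$ that vanishes on a half-space is zero.*

Indeed, averaging over large balls gives $U\le\frac12\sup U$.

### Radial barriers

We write $R'(t)\ge\omega$ if $\rho'\ge\omega$ for every affine $\rho$ with $\rho(t)=R(t)$ and $\rho\le R$ shortly before $t$. If $R$ is finite and lower semicontinuous on $[t_0,t_1]$, then
$$R'\ge\omega\text{ on }(t_0,t_1]\quad\Longrightarrow\quad R(t_1)\ge R(t_0)+\omega(t_1-t_0).\tag{1}$$
This holds because, for $\omega'<\omega$, the function $R(t)-\omega't$ can attain its minimum only at $t_0$.

For distinct $R,S>0$ put
$$\Lambda(R,S)=\frac{(n-1)R^{-n}}{|S^{1-n}-R^{1-n}|}=\frac{(\xi/R)^n}{|S-R|},\tag{2}$$
where $\xi$ is some number between $R$ and $S$.

**Lemma 2.** *Let $t\in(a,b]$ and $\lambda\ge0$. The bounds on $u$ and $v$ below are assumed at time $t$ and shortly before. Write $\Lambda=\Lambda(R(t),S)$.*

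*(a) Let $R(s)=\operatorname{dist}(p,A_s)$ and $0<R(t)<S$. Suppose $u\le\lambda$ on $\overline B_S(p)\subset D$. If $x\in A_t$ is nearest to $p$, then*
$$R'(t)\ge-F\Big(x,t,\lambda\Lambda\frac{x-p}{|x-p|}\Big).$$
*Moreover, $u(y,t)\le\lambda\Lambda\cdot(|y-p|-R(t))$ for $y\in\overline B_S(p)$.*

*(b) Let $R(s)=\operatorname{dist}(p,Z_s)$ and $0<S<R(t)<\infty$. Suppose $\overline B_{R(t)}(p)\subset D$ and $v\ge\lambda$ on $\overline B_S(p)$. If $x\in Z_t$ is nearest to $p$, then*
$$R'(t)\ge F\Big(x,t,\lambda\Lambda\frac{p-x}{|p-x|}\Big).$$

*Proof.* First let $\lambda>0$. For $\rho$ as in the definition of $R'$, set
$$\phi(y,s)=\lambda\,\frac{|y-p|^{1-n}-\rho(s)^{1-n}}{S^{1-n}-\rho(s)^{1-n}}.$$
At $(x,t)$ we have $\phi=0$ and $|\nabla\phi|=\lambda\Lambda$.

In (a), $\Delta\phi<0$, and $u(\cdot,s)=-\infty$ in $B_{\rho(s)}(p)$. Apply the maximum principle in the annulus, with $\rho(s)$ replaced by a slightly smaller radius, and pass to the limit. This gives $u\le\phi$ in $\overline B_S(p)\setminus\{p\}$ at time $t$ and shortly before. So $u-\phi$ has a backward maximum at $(x,t)$, where $\phi_t=-\rho'|\nabla\phi|$, and (S−) gives the first claim. The second follows because $\phi$ is concave in the radius.

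In (b), $\Delta\phi>0$. The minimum principle gives $v\ge\phi$ for $S\le|y-p|\le\rho(s)$, and $v\ge0\ge\phi$ farther out. Apply (S+) at $(x,t)$, where $\phi_t=\rho'|\nabla\phi|$.

For $\lambda=0$, (a) follows by a limit and (b) follows from (M). ∎

**Corollary 3 (finite speed).** *Let $p\in A_{t_1}$ and $a\le t_0<t_1$. Suppose $\overline B_S(p)\subset D$, $B_S(p)\cap A_{t_0}=\emptyset$, and $u_+\le\lambda$ on $\overline B_S(p)\times(t_0,t_1]$. Then $S^2\le C_0\lambda(t_1-t_0)$, where $C_0=2\cdot4^{n+1}M$.*

*Proof.* Let $\rho$ decrease affinely from $S/2$ to $S/4$ on $[t_0,t_1]$. There is a first time, larger than $t_0$, at which $\operatorname{dist}(p,A_t)\le\rho(t)$. By (E), equality holds at that time. Lemma 2(a) and (2) give $S/(4(t_1-t_0))\le M\lambda\,4^n\cdot2/S$. ∎

### Limits and time changes

**Lemma 4.** *Let $u_k$ be subsolutions, locally uniformly bounded above, in cylinders with final time $b$ that exhaust $\mathcal C$. Let $u=\limsup^*u_k$.*

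*(i) $u$ satisfies (E).*

*(ii) Suppose $u-\phi$ has a strict backward maximum at $z\in\mathcal C$ and $\Delta\phi(z)<0$. Then $u(z)=0$. Moreover, there are a neighborhood $N$ of $z$ and, along a subsequence, points $z_k=(x_k,t_k)\to z$ such that*
$$u_k(z_k)=0,\qquad u_k\le\phi-\phi(z_k)\ \text{ in }N\cap\{t\le t_k\}.$$

*(iii) If the laws converge locally uniformly to $F$, then $u$ is a subsolution for $F$.*

*The symmetric versions of (ii) and (iii) hold for lower limits of supersolutions that are nondecreasing in time. Also, the upper envelope of the supremum of a family of subsolutions for $F$, uniformly bounded above, is a subsolution for $F$.*

*Proof.* Given $z=(x,t)\in A\cap\mathcal C$, choose along a subsequence $z_k'=(x_k',t_k')\to z$ with $u_k(z_k')\to u(z)$. For small $\tau$, Corollary 3 gives wet points of $u_k$ at time $t_k'-\tau$ within distance $C\sqrt\tau$ of $x_k'$. Their limit points lie in $A$, which proves (i).

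For (ii), let $N$ be a small closed ball about $z$, and let $z_k$ maximize $u_k-\phi$ on $N\cap\{t\le t_k'\}$. Strictness gives $z_k\to z$ and $u_k(z_k)\to u(z)$. By (S−), $u_k(z_k)=0$ for large $k$. Passing to the limit in (S−) gives (iii).

For supersolutions the proof is symmetric, and (M) holds because half-relaxed limits preserve monotonicity in time. Finally, at each point the envelope of a supremum is touched from below by the upper limit of a sequence from the family. It inherits (E) and (S−) at that point. ∎

**Lemma 5.** *Let $u$ be a subsolution for $F$, where either $F=G(z)|q|$ with $G$ Lipschitz and $G\ge m$, or $F=F(q)$. Put $K=2+\operatorname{Lip}(G)/m$ in the first case and $K=2$ in the second. On a bounded interval $[a,b]$ let*
$$\theta(t)=t-\eta e^{K(t-a)}.$$
*For small $\eta>0$, the function $u(x,\theta(t))$ is a subsolution for $(1-\eta)F$ wherever it is defined. In the first case so is $(1-\eta)u(x,\theta(t))$.*

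*Proof.* Put $\omega=t-\theta(t)\ge\eta$. Then $\theta'=1-K\omega$, which is positive for small $\eta$. The time change gives the law $\theta'(t)F(x,\theta(t),q)$, which is at most
$$(1-K\omega)(1+(K-2)\omega)F(x,t,q)\le(1-2\eta)F(x,t,q).$$
In the first case, multiplying the function by $1-\eta$ divides the law by $1-\eta$, and $1-2\eta\le(1-\eta)^2$. ∎

## 3. Comparison

**Proposition 6.** *Let $a>-\infty$. In $\mathcal C$, let $u$ be a subsolution for $F_1$ and $v$ a supersolution for $F_2$. Suppose $u$ is bounded above and some half-space is disjoint from every $A_t$. Suppose there is $\delta>0$ such that, for all $(x,t),(y,s)\in\overline{\mathcal C}$ with $|x-y|,|t-s|\le2\delta$:*

*(i) $F_1(x,t,\cdot)\le F_2(y,s,\cdot)$;*

*(ii) $u(x,t)<v(y,s)$ if $\operatorname{dist}(x,\partial D)\le2\delta$.*

*If $\operatorname{dist}(A_a,Z_a)\ge\delta$, then $u\le v$ in $\mathcal C$ and $A\cap Z=\emptyset$.*

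*Proof.* **Step 1: separated fronts give ordered pressures.** Let $(x,t),(y,s)\in\mathcal C$ with $|t-s|\le\delta$. We claim that
$$|x-y|<\min\{\delta,\operatorname{dist}(A_t,Z_s)\}\quad\Longrightarrow\quad u(x,t)\le v(y,s).\tag{3}$$
Put $e=y-x$. Let $U=(u_+(\cdot,t)-v(\cdot+e,s))_+$ at points of $D$ farther than $\delta$ from $\partial D$, and let $U=0$ elsewhere. This function vanishes off $A_t$, and by (ii) it vanishes within $2\delta$ of $\partial D$. Near every other point, $v(\cdot+e,s)$ is positive and hence superharmonic. So $U$ is subharmonic on $\mathbb R^n$, and $U=0$ by (L). Together with (ii), this proves (3).

**Step 2: reduction to a short time step.** Put $\kappa=\delta/(2(b-a))$ and $\gamma(t)=\delta-\kappa(t-a)\ge\delta/2$. By (3), it suffices to prove
$$\operatorname{dist}(A_t,Z_t)\ge\gamma(t)\qquad(a\le t\le b).\tag{4}$$
This holds at $t=a$. We show that it passes from $t_0$ to $t_1=t_0+\tau$ whenever $\tau$ is below a threshold independent of $t_0$. Below, $o(1)$ denotes quantities that tend to $0$ with $\tau$, uniformly in all choices of points and times.

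Assume (4) at $t_0$. Let $t,s\in[t_0,t_1]$, $x\in A_t$ and $y\in Z_s$, with $|x-y|\le\delta$. By (ii), $\overline B_{2\delta}(x)\subset D$. Thus $y\in Z_{t_0}$ by (M), and $\operatorname{dist}(x,A_{t_0})=o(1)$ by Corollary 3. Hence
$$\operatorname{dist}(A_t,Z_s)\ge\gamma(t_0)-o(1)\qquad(t,s\in[t_0,t_1]).\tag{5}$$

Suppose that (4) fails at $t_1$. Choose $x_1\in A_{t_1}$ and $y_1\in Z_{t_1}$ with $2\sigma:=|x_1-y_1|<\gamma(t_1)$. By (5), $\sigma\ge\delta/5$ for small $\tau$. Let $p$ be the midpoint of $x_1$ and $y_1$, so that $\overline B_{2\sigma}(p)\subset D$. Put
$$R_1(t)=\operatorname{dist}(p,A_t),\qquad R_2(t)=\operatorname{dist}(p,Z_t).$$
On $[t_0,t_1]$ we have $R_1\le\sigma+o(1)$ by Corollary 3, and $R_2\le\sigma$ by (M). If $x\in A_t$ is nearest to $p$, the parallelogram law and (5) give
$$|x-x_1|^2=2|x-p|^2+2\sigma^2-|x-y_1|^2\le o(1).$$
Likewise, the points of $Z_t$ nearest to $p$ are within $o(1)$ of $y_1$. In particular $R_1,R_2=\sigma+o(1)$.

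**Step 3: the two barriers have almost the same gradient.** Fix a small $h>0$. Take $\tau$ so small that the error in (5), and the distances of these nearest points from $x_1$ and $y_1$, are below $h^2$. Let $J=(t_0,t_1]$, and let $\lambda$ be the supremum of $u_+$ on $\overline B_{\sigma+h}(p)\times J$. By (3), (5) and the triangle inequality,
$$v\ge\lambda\quad\text{on }\overline B_{\sigma-h-h^2}(p)\times J.$$
The last claim of Lemma 2(a), applied with $S=2\sigma$ and the bound $\sup u_+$, gives $\lambda\le Ch$. Here and below, constants depend only on $n$, $\delta$ and $\sup u_+$.

At each time in $J$, apply Lemma 2(a) with $S=\sigma+h$ and Lemma 2(b) with $S=\sigma-h-h^2$. In both cases $\Lambda=(1+O(h))/h$, by (2). So both gradient arguments equal $P+O(h)$, where
$$P=\frac\lambda h\,\frac{x_1-y_1}{2\sigma},\qquad|P|\le C.$$
By (i), there is a number $c$ with $F_1(x,t,P)\le c\le F_2(y,s,P)$ for all $t,s\in J$ and all the nearest points $x,y$. Choose $h$ using the uniform continuity of the laws, so that
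$$R_1'\ge-c-\kappa/2,\qquad R_2'\ge c-\kappa/2\qquad\text{on }J.$$
Then (1) yields
$$2\sigma\ge(R_1+R_2)(t_1)\ge(R_1+R_2)(t_0)-\kappa\tau\ge\gamma(t_0)-\kappa\tau=\gamma(t_1),$$
a contradiction. ∎

Condition (i) holds, for small $\delta$, for the pair of laws $(1-\eta)F$ and $F$ from Lemma 5.

## 4. The effective velocity

For $q\ne0$ and $c\in\mathbb R$, let
$$\ell_{q,c}(x,t)=q\cdot x+c|q|t$$
be the planar wave with gradient $q$ and speed $c$. Call a sub- or supersolution *ancient* if it is defined on $\mathbb R^n\times(-\infty,0]$, is nondecreasing in time, and has the law $(z,q)\mapsto g(z+\zeta)|q|$ for some $\zeta\in\mathbb R^{n+1}$. Define
$$\Sigma^-=\{(q,c):\text{some ancient subsolution has }u\le\ell_{q,c}\text{ and }u(0,0)=0\},$$
$$\Sigma^+=\{(q,c):\text{some ancient supersolution has }v\ge\ell_{q,c}\text{ and }v(0,0)=0\}.$$
We may always take $\zeta\in[0,1]^{n+1}$. So by Lemma 4, both sets are closed in $(\mathbb R^n\setminus\{0\})\times\mathbb R$. The smooth examples show that $(q,m|q|)\in\Sigma^-$ and $(q,M|q|)\in\Sigma^+$.

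**Proposition 7.** *If $(q,c)\in\Sigma^-$ with $c>0$, and $(q,c')\in\Sigma^+$, then $c\le c'$.*

*Proof.* Suppose $c>c'$, and let $u,v$ be the corresponding functions. By periodicity, we can translate $u$ so that it has the same law as $v$ and is defined for $t\le b$, for some $b\le0$. Then $A_b\ne\emptyset$ and $u\le\ell_{q,c}+C$.

**Step 1: every lattice translate of $u$ lies below $v$.** We claim that
$$u(x+k,t)\le v(x,s)\qquad(x\in\mathbb R^n,\ k\in\mathbb Z^n,\ t<s\le b).\tag{6}$$
Fix $k,t,s$. The translate $u(\cdot+k,\cdot)$ has the same law as $u$ and is at most $\ell_{q,c}+C_k$. Since $c>c'$, we can choose $a<t$ with $c|q|a+C_k<c'|q|a$. With $\theta$ from Lemma 5, set
$$\tilde u(x,\tau)=(1-\eta)\,u(x+k,\theta(\tau))\le(1-\eta)(\ell_{q,c}(x,\tau)+C_k).$$
We apply Proposition 6 to $\tilde u$ and $v$ in $\{q\cdot x<N\}\times(a,b]$, with $N$ large and then $\delta\le 1$ small. Its hypotheses hold:

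- $\tilde u$ is bounded above there, and its wet sets miss a fixed half-space.
- By the choice of $a$, at time $a$ the wet set of $\tilde u$ and the dry set of $v$ lie in half-spaces a positive distance apart.
- Within distance $4$ of $\{q\cdot x=N\}$ we have $\tilde u\le(1-\eta)N+C'<N-C'\le v$, where $C'$ is independent of $N$.

Letting $N\to\infty$ gives $\tilde u(\cdot,s)\le v(\cdot,s)$ on $\mathbb R^n$. For small $\eta$ we have $\theta(s)>t$. Since $u$ is nondecreasing in time, letting $\eta\to0$ proves (6).

**Step 2: $u$ is unbounded at some time $t_0<b$.** By (E), there is a wet point $(x,t)$ with $t<b$. Since $c>0$, the ball $B_1(x)$ misses the wet set at very negative times. By Corollary 3, $U:=u_+(\cdot,t_0)$ is not identically zero for some $t_0\le t$. It is subharmonic and vanishes on a half-space, so it is unbounded by (L).

**Step 3: contradiction.** Since $v\ge\ell_{q,c'}$, we can choose $p$ with $v>0$ on $\overline B_{n+2}(p)\times[t_0,b]$. Let $y\in\overline B_1(p)$ and $s\in(t_0,b]$. For any $x$, some lattice translate of $B_1(x)$ lies in $B_{n+1}(y)$. By (6) and the mean value inequalities,
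$$|B_1|\,U(x)\le\int_{B_1(x)}U\le\int_{B_{n+1}(y)}v(\cdot,s)\le|B_{n+1}|\,v(y,s).$$
Hence $v=\infty$ on $\overline B_1(p)\times(t_0,b]$.

On the other hand, $0\in Z_s$ for all $s\le0$, by (M). So $R(s)=\operatorname{dist}(p,Z_s)$ lies in $(1,|p|]$ for $s\in[t_0,b]$. Lemma 2(b) with $S=1$ gives $R'\ge m\lambda|p|^{-n-1}$ on $(t_0,b]$ for every $\lambda$. For large $\lambda$ this contradicts (1). ∎

Define
$$r^-(q)=\max\{c:(q,c)\in\Sigma^-\},\qquad r^+(q)=\min\{c:(q,c)\in\Sigma^+\},\qquad r^\pm(0)=0.$$
Proposition 7 gives
$$m|q|\le r^-(q)\le r^+(q)\le M|q|.$$
Because $\Sigma^\pm$ are closed, $r^-$ is upper semicontinuous and $r^+$ is lower semicontinuous. Also $r^+$ is nondecreasing along rays, since $v\ge\ell_{q,c}$ and $v\ge0$ imply $v\ge\ell_{sq,c}$ for $0<s<1$.

Hahn's insertion theorem [H] states that if real functions $f_1\le f_2$ on a metric space are respectively upper and lower semicontinuous, then some continuous function lies between them. Take a continuous $r_0$ between $r^-$ and $r^+$, and put
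$$r(q)=\max_{0\le s\le1}r_0(sq).$$
Then $r$ is continuous and nondecreasing along rays, and $r^-\le r\le r^+$.

## 5. The initial-boundary value problem

Let $\mathcal S^-(F)$ be the class of subsolutions in $Q$ that are bounded above, with $u\le\psi$ on $\partial\Omega\times[0,T]$ and $A_0\subset\overline{D_0}$. Let $\mathcal S^+(F)$ be the class of supersolutions in $Q$ with $v\ge\psi$ on $\partial\Omega\times[0,T]$ and $v>0$ on $D_0\times\{0\}$. Every solution $w$ with the given data has $w^\sharp\in\mathcal S^-$ and $w_*\in\mathcal S^+$.

Let $\Psi(\cdot,t)$ be harmonic in $D_0$, equal to $\psi(\cdot,t)$ on $\partial\Omega$, and zero on $\Omega\setminus\Omega_0$. Then $\Psi$ is continuous on $\overline Q$, nondecreasing in time, and positive on every component of $D_0$ that touches $\partial\Omega$.

**Lemma 8.** *For any law, every $v\in\mathcal S^+$ and $u\in\mathcal S^-$ satisfy*
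$$v\ge\Psi,\qquad u\le\max\psi,\qquad\operatorname{dist}(x,D_0)^2\le C_0\,t\max\psi\ \text{ for }x\in A_t.$$
*For any laws $F_k$ and any $u_k\in\mathcal S^-(F_k)$, we have $\limsup^*u_k\le\Psi$ on $\partial_PQ$.*

*Proof.* By (M), $v>0$ on $D_0\times[0,T]$, so the minimum principle gives $v\ge\Psi$. Corollary 3 gives the distance bound with $\sup u_+$ in place of $\max\psi$. Hence $A$ is bounded, and the maximum principle gives $\sup u_+\le\max\psi$.

Take a ball $B$ containing a neighborhood of $\partial\Omega$ and of all the wet sets. Then $u_k(\cdot,t)$ lies below the harmonic function in $\Omega\cap B$ with values $\psi(\cdot,t)$ on $\partial\Omega$ and $0$ on $\partial B\cap\Omega$. This proves the last claim on $\partial\Omega\times[0,T]$.

If $t_k\to0$ with $t_k>0$, the function $U=\limsup^*(u_k)_+(\cdot,t_k)$ is subharmonic in $\Omega$ by Fatou's lemma, and it vanishes off $\overline{D_0}$. At $x\in\partial\Omega_0$, averaging over small balls gives $U(x)\le U(x)/2$, so $U(x)=0$. The maximum principle now gives $U\le\Psi(\cdot,0)$. ∎

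**Proposition 9.** *Let $F$ be $F^\varepsilon$ or $r$, and let $u\in\mathcal S^-(F)$ and $v\in\mathcal S^+(F)$. There is $\eta_0>0$ such that*
$$u(\cdot,t)\le v(\cdot,s)\ \text{ and }\ A_t\cap Z_s=\emptyset\qquad(0<t<s\le T,\ s-t<\eta_0).\tag{7}$$
*If also $v\le u_+$, then $w=u_+$ is a solution with the given data, $w_*=v$, and $A=\overline{\{v>0\}}$.*

*Proof.* First, $v>0$ on $\overline{D_0}\times(0,T]$. Otherwise $v(x_0,t_1)=0$ for some $x_0\in\partial\Omega_0$ and $t_1>0$. Take a small ball $B_{2S}(p)\subset D_0$ tangent at $x_0$. Then $\operatorname{dist}(p,Z_t)=2S$ for all $t\le t_1$. This contradicts Lemma 2(b), since $v\ge\Psi>0$ on $\overline B_S(p)\times[0,T]$.

Let $\theta(s)=s-\eta e^{Ks}$ be as in Lemma 5, with $0<\eta<\eta_0$ small, and let $s_0\in(0,T)$ be its zero. Compare $\tilde u(x,s)=u(x,\theta(s))$ with $v$ in $\Omega\times(s_0,T]$. At time $s_0$, the wet set of $\tilde u$ lies in the compact set $\overline{D_0}$, which misses $Z_{s_0}$. Since $\psi$ is strictly increasing, $\tilde u<v$ on the compact set $\partial\Omega\times[s_0,T]$. By semicontinuity, hypothesis (ii) of Proposition 6 holds for small $\delta$. So Proposition 6 applies, and the choice $\eta=(s-t)e^{-Ks}$ gives (7).

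Now suppose $v\le w$. By Lemma 8, $v=w=\Psi$ on $\partial_PQ$, so $w$ is continuous at those points. We have $v\le w_*$ by lower semicontinuity, and $w_*\le v$ by letting $t\uparrow s$ in (7).

Every point of $A$ lies in $\overline{\{v>0\}}$. This is clear on $\partial_PQ$, follows from (7) for $0<t<T$, and then follows from (E) for $t=T$. Since $\{v>0\}\subset\{w>0\}\subset A$, these three sets have the same closure. Thus $w^\sharp=u$, and $w$ is a solution with the given data. ∎

**Proposition 10.** *For $F=F^\varepsilon$ and for $F=r$, solutions $w$ with the given data are unique, and $w^\sharp$ and $w_*$ are nondecreasing in time. For $F=F^\varepsilon$ a solution exists.*

*Proof.* For two solutions, (7) gives $w_1^*(\cdot,t)\le(w_2)_*(\cdot,s)$. Letting $t\uparrow s$ gives $(w_1)_*\le(w_2)_*$. Letting $s\downarrow t$ gives $w_1^*\le w_2^*$ for $t<T$. Both solutions equal $\Psi$ on $\partial_PQ$ by Lemma 8, so uniqueness follows by symmetry. Monotonicity follows from (7) applied to $w^\sharp$ and $w_*$.

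For existence, note that $\Psi^\sharp\in\mathcal S^-(F^\varepsilon)$: its wet set is stationary, so every test function at a zero has $\phi_t\le0$. Let $u$ be the upper envelope of the supremum of $\mathcal S^-(F^\varepsilon)$. By Lemmas 4 and 8, $u$ is the largest element of this class. For $0<\tau<T$, the function $u(x,\min(t,\tau))$ is also in the class, by Lemma 1 and the same remark on stationary wet sets. Hence $u$ is nondecreasing in time.

Therefore $v=(u_+)_*$ satisfies (M) and $v\ge\Psi$. By Proposition 9, it remains to check (S+).

Suppose (S+) fails at a strict backward minimum $z_0\in Q$ of $v-\phi$, normalized by $\phi(z_0)=v(z_0)$. Take a small cylinder $N=B_\rho(x_0)\times(t_0-\rho,t_0]$ and then a small $\eta>0$. The function $\beta=((\phi+\eta)_+)^\sharp$ is one of the smooth subsolutions of §2 in $N$. By strictness, $\phi+\eta<v$ near $\overline N\setminus N$, so $\beta\le u$ there.

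The function equal to $\max(u,\beta)$ in $N$ and to $u$ elsewhere is thus upper semicontinuous. It belongs to $\mathcal S^-(F^\varepsilon)$, because (E) and (S−) only look backward in time. Maximality gives $\phi+\eta\le u_+$ in $N$. Since $u$ is nondecreasing in time, $v(z_0)$ is the lower limit of $u_+$ from within $N$. So $v(z_0)\ge\phi(z_0)+\eta$, a contradiction. ∎

## 6. Proof of the Theorem

Let $u^\varepsilon$ be solutions for $F^\varepsilon$, and put
$$\overline u=\limsup{}^*\,(u^\varepsilon)^\sharp,\qquad\underline u=\liminf{}_*\,u^\varepsilon_*.$$
Let $A$ be the wet set of $\overline u$. By Lemma 8, $\overline u$ is bounded above, $\overline u_+=\underline u=\Psi$ on $\partial_PQ$, and $A_0=\overline{D_0}$. By Lemma 4, $\overline u$ satisfies (E). By Proposition 10, $\underline u$ satisfies (M).

**Proof of (a) and (b).** Suppose $\overline u-\phi$ has a strict backward maximum at $z_0\in Q$ and $\Delta\phi(z_0)<0$. Lemma 4(ii) gives $\overline u(z_0)=0$, together with $\varepsilon_k\to0$ and contact points $z_k\to z_0$. Assume $q=\nabla\phi(z_0)\ne0$, and put $c=\phi_t(z_0)/|q|$.

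On cylinders exhausting $\mathbb R^n\times(-\infty,0]$, define
$$u_k(z)=\varepsilon_k^{-1}(u^{\varepsilon_k})^\sharp(z_k+\varepsilon_kz).$$
These are subsolutions with coefficient $g(\cdot+z_k/\varepsilon_k)$, nondecreasing in time. They satisfy
$$u_k(0)=0,\qquad u_k(z)\le\frac{\phi(z_k+\varepsilon_kz)-\phi(z_k)}{\varepsilon_k}\longrightarrow\ell_{q,c}(z),$$
with locally uniform convergence. Along a subsequence, $z_k/\varepsilon_k$ converges modulo $\mathbb Z^{n+1}$. By Lemma 4, the upper limit of this subsequence is an ancient subsolution, which shows that $(q,c)\in\Sigma^-$. Hence $c\le r^-(q)$.

So $\overline u$ satisfies (S−) with $r^-$ in place of $F$. The symmetric blow-up shows that $\underline u$ satisfies (S+) with $r^+$. As $r^-\le r\le r^+$, we get $\overline u\in\mathcal S^-(r)$ and $\underline u\in\mathcal S^+(r)$.

Since $\underline u\le\overline u_+$, Proposition 9 shows that $u=\overline u_+=\limsup^*u^\varepsilon$ is a solution for $r$, with
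$$u_*=\underline u,\qquad A=\overline{\{u_*>0\}}.\tag{8}$$
It is unique by Proposition 10. This proves (a). At points of continuity of $u$ the two half-relaxed limits agree, which gives (b).

**Proof of (c).** Let $W_\varepsilon=\{u^\varepsilon_*>0\}$ and $W=\{u_*>0\}$. Let $\Gamma_\varepsilon$ and $\Gamma$ be their boundaries relative to $\overline Q$. By Lemma 8 they lie in a fixed compact set. It therefore suffices to prove the following two claims.

*Every limit point of $\Gamma_\varepsilon$ as $\varepsilon\to0$ lies in $\Gamma$.* Such a point belongs to $A$, and $\underline u$ vanishes there. By (8) it lies in $\overline W\setminus W=\Gamma$.

*Every neighborhood of a point $z_0\in\Gamma$ meets $\Gamma_\varepsilon$ for all small $\varepsilon$.* Since $\psi>0$, we have $x_0\in\Omega$. If $t_0=0$, then $x_0\in\partial\Omega_0$, and $z_0\in\Gamma_\varepsilon$ for all $\varepsilon$.

Let $t_0>0$, and suppose that a connected relative neighborhood $N=B\times I\subset Q$ of $z_0$ misses $\Gamma_{\varepsilon_k}$, where $\varepsilon_k\to0$. As $N$ meets $W$, it meets $W_{\varepsilon_k}$ for large $k$, and so it is contained in $W_{\varepsilon_k}$. Thus $u_*^{\varepsilon_k}$ is superharmonic in space throughout $N$.

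The lower half-relaxed limit of this sequence is lower semicontinuous and lies between $u_*$ and $u$, so it equals $u_*$. By Fatou's lemma, $u_*(\cdot,t_0)$ is superharmonic in $B$. It vanishes at $x_0$, hence throughout $B$. By (7), $A_t\cap B=\emptyset$ for $t$ shortly before $t_0$. This contradicts (E) at $z_0\in A$.

If boundaries are instead taken in $\mathbb R^{n+1}$, as in [P, §4], they acquire the extra pieces $W_\varepsilon\cap\partial Q$ and $W\cap\partial Q$. Convergence persists: limit points of the former lie in $\overline W\cap\partial Q$, and each point of $W$ lies in $W_\varepsilon$ for small $\varepsilon$. ∎

## 7. Complement: the effective velocity is unique

**Proposition 11.** *We have $r^-=r=r^+$. If $\tilde r$ is any function with the properties asserted in [P, Theorem 1.2], then $\tilde r(q)=r(q)$ for all $q\ne0$.*

*Proof.* Let $r_1$ be upper semicontinuous and $r_2$ lower semicontinuous. Suppose that, for all data, $\overline u$ satisfies (S−) with $r_1$ and $\underline u$ satisfies (S+) with $r_2$. We claim that $r_2(q)\le r_1(q)$ for $q\neq0$.

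Otherwise choose $r_1(q)<c_1<c_2<r_2(q)$. Take $\Omega=\{|x|>1\}$, $\Omega_0=B_2$ and $\psi=\mu+t$. Then $\Psi(\cdot,0)=H_+$ for a radial harmonic function $H$. Choose $\mu>0$ and $x_0\in\partial B_2$ with $\nabla H(x_0)=q$. Put $s_i=H+c_i|q|t$, fix $k>n/|q|^2$, and define
$$\phi_1=(1+\eta)s_1-ks_1^2+|x-x_0|^2,\qquad\phi_2=(1-\eta)s_2+ks_2^2-|x-x_0|^2.$$
For small $\eta>0$, near $(x_0,0)$ we have $\nabla\phi_i\neq0$, $\Delta\phi_1<0<\Delta\phi_2$, and
$$\partial_t\phi_1>r_1(\nabla\phi_1)|\nabla\phi_1|,\qquad\partial_t\phi_2<r_2(\nabla\phi_2)|\nabla\phi_2|.$$

Let $B$ be a small ball about $x_0$. At $t=0$ we have $\overline u\le\phi_1$ and $\phi_2\le\underline u$ on $\overline B$, strictly on $\partial B$. By semicontinuity, the strict inequalities persist on $\partial B\times[0,\tau]$ for small $\tau$. By (S−) and (S+), $\overline u-\phi_1$ has no backward maximum and $\underline u-\phi_2$ has no backward minimum in $B\times(0,\tau]$. So both inequalities hold on $\overline B\times[0,\tau]$.

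Take $c\in(c_1,c_2)$. At $x=x_0-ct\,q/|q|$, with $t>0$ small, we have $\phi_1<0<\phi_2$. This contradicts $\underline u\le\overline u_+$ and proves the claim.

The choice $(r_1,r_2)=(r^-,r^+)$ gives $r^-=r^+$. The choices $(r,\tilde r_*)$ and $(\tilde r^*,r)$ give $\tilde r_*\le r\le\tilde r^*$. Condition (A3) of [P] says that $\tilde r^*(q)\le\tilde r_*(sq)$ for $s>1$. Hence
$$r(q/s)\le\tilde r^*(q/s)\le\tilde r(q)\le\tilde r_*(sq)\le r(sq),$$
and letting $s\downarrow1$ finishes the proof. ∎
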